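\documentclass[aps,onecolumn,amsmath,amssymb,prl]{revtex4-1}

\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Quasi-condensation in an integrable model:\\
The exact edge scaling of the quenched classical Neumann Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate infinite-time averages in the classical Neumann model, and in its soft version, after a quench from thermal equilibrium. We work at finite $N$ and let $N\to\infty$ afterwards. We prove that in the two quasi-condensed phases the Generalized Gibbs Ensemble expressions give way, at the edge of the spectrum, to a boundary layer of ${\mathcal O}(\ln N)$ modes with an Airy profile. The squared edge coordinate averages to $(N/\ln N)^{2/3}$ in one phase and to $N^{2/3}(\ln N)^{1/3}$ in the other, times explicit constants. These laws replace the scalings $N^{1/2}$ and $N$ first proposed for these phases. They are the same for the strict and soft constraints, and for all typical samples of the spring constants and initial conditions.
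\end{abstract}

\maketitle

The late-time behaviour of a macroscopic integrable system is expected to be encoded in a Generalized Gibbs Ensemble (GGE), a canonical measure with one multiplier for each constant of motion~\cite{Rigol07}. Condensation puts this description under strain. When a few modes carry a weight that diverges with the system size, the saddle point that governs the bulk says little about them. Yet it is their scaling that tells the phases apart.

The Neumann Model (NM)~\cite{Neumann} is a natural setting for this question. Building on~\cite{CLNPT}, Barbier, Cugliandolo, Lozano and Nessi~\cite{BCLN20} evaluated its GGE for $N\to\infty$ and found numerical agreement with the time averages of a Soft Neumann Model (SNM). They classified four dynamic Sectors by the size of the last mode. For its squared coordinate they reported numerical evidence of $N^{1/2}$ growth in Sector II, and a weight of order $N$, shared by the momentum, in Sector IV. They later solved the saddle-point equations analytically and reclassified Sector IV as quasi-condensed~\cite{BCLN22}. The GGE multipliers were corrected, and the measure was sampled with Langevin dynamics, in~\cite{GCLS26}. The related large-$n$ $O(n)$ model was treated with separation variables in~\cite{GSD25}. To our knowledge, the growth of the edge mode in the two quasi-condensed Sectors has not been derived.

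In this Letter we derive it, with its constants and with the profile of the neighbouring modes, for both the NM and the SNM. The results are Eqs.~(\ref{eq:profile})--(\ref{eq:IV}). We make no harmonic {\it Ansatz} and no ergodic assumption. The time averages are reduced exactly to an electrostatic problem, whose large $N$ limit is controlled in the Appendices.

The NM has Hamiltonian $\frac12\sum_\mu(p_\mu^2/m-\lambda_\mu s_\mu^2)$ and constraints $\sum_\mu s_\mu^2=N$, $\sum_\mu s_\mu p_\mu=0$. In the SNM the constraints hold only on average over the initial conditions. We set $m=1$. Let $(a_\mu,b_\mu,c_\mu)$ stand for $(s_\mu^2,s_\mu p_\mu,p_\mu^2)$ in the NM, and for the averages of these products in the SNM. Both models obey
\begin{equation}
\dot a_\mu=2b_\mu,\quad \dot b_\mu=c_\mu-(z-\lambda_\mu)a_\mu,\quad
\dot c_\mu=-2(z-\lambda_\mu)b_\mu,\quad
z=\frac1N\sum_\mu(c_\mu+\lambda_\mu a_\mu),
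\label{eq:motion}
\end{equation}
with $\sum_\mu a_\mu=N$ and $\sum_\mu b_\mu=0$. The energy is conserved, so all variables stay bounded. Each $\ell_\mu^2=a_\mu c_\mu-b_\mu^2$ is conserved too, and it vanishes in the NM. An overline denotes $\lim_{t\to\infty}t^{-1}\int_0^t dt'$ at fixed $N$, and we write $\overline{s_\mu^2}=\overline{a_\mu}$ and $\overline{p_\mu^2}=\overline{c_\mu}$ in both models. We prove below that $\overline{a_\mu}$ exists. For other observables the overline may be read as any limit point of the finite-time averages.

The spring constants $\lambda_1<\dots<\lambda_N$ follow the semi-circle law on $[-2J,2J]$, and we set $J=1$. Thus $\rho(\lambda)=\sqrt{4-\lambda^2}/2\pi$, with resolvent $g(x)=(x-\sqrt{x^2-4})/2$, and we call $g_N(x)=N^{-1}\sum_\mu(x-\lambda_\mu)^{-1}$. The $\lambda_\mu$ may be the eigenvalues of a matrix from the Gaussian Orthogonal Ensemble (GOE), independent samples of $\rho$, or its quantiles. All that we use are three regularity conditions, stated and checked for these cases in App.~A.

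The system starts in equilibrium at temperature $T'$ with spring constants $(J_0/J)\lambda_\mu$. The two control parameters are $\theta_0=T'/J_0$ and $\theta=T'/J$. In the NM we draw the position on the sphere with weight $\exp(\sum_\mu\lambda_\mu s_\mu^2/2\theta_0)$, and a tangent Maxwellian momentum of variance $\theta$. In the SNM,
\begin{equation}
a_\mu(0)=\frac{\theta_0}{z_0-\lambda_\mu},\qquad b_\mu(0)=0,\qquad c_\mu(0)=\theta,
\qquad\mbox{with}\quad \theta_0\,g_N(z_0)=1,\quad z_0>\lambda_N .
\label{eq:ic}
\end{equation}
The Sectors of~\cite{BCLN20} are I ($\theta_0,\theta>1$), II ($\theta<1<\theta_0$), III ($\theta_0,\theta<1$) and IV ($\theta_0<1<\theta$). We keep the parameters fixed inside one of them. Large $N$ statements hold in probability over whatever is random, and $C$, $c$ are positive constants independent of $N$. We use throughout
\begin{equation}
L=\ln N,\qquad \eps=\Big(\frac{L}{6N}\Big)^{2/3}.
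\end{equation}

We first obtain the time averages at finite $N$. This step adapts to both models the classical link between the NM and finite-gap Schr\"odinger operators~\cite{Moser}, and the Johnson--Moser formula for the averaged Green function~\cite{JM}. Define
\begin{equation}
(U,V,W)=\frac1N\sum_\mu\frac{(a_\mu,b_\mu,c_\mu)}{x-\lambda_\mu},\qquad
\Delta(x)=V^2+U(1-W).
\end{equation}
Equations~(\ref{eq:motion}) give $\dot U=2V$, $\dot V=W-1+(x-z)U$ and $\dot W=2(x-z)V$, so that $\Delta$ is conserved. In the NM, $\Delta=N^{-1}\sum_\mu I_\mu/(x-\lambda_\mu)$, with $I_\mu$ the Uhlenbeck integrals. Write $U=P/\Pi$ and $\Delta=B/\Pi^2$, where $\Pi=\prod_\mu(x-\lambda_\mu)$. The polynomials $P$ and $B$ are monic, of degrees $N-1$ and $2N-1$. Suppose that all $\ell_\mu\neq0$. Then $\Delta\to-\infty$ at each $\lambda_\mu$, $\Delta\simeq1/x$ at infinity, and $\Delta=V^2\geq0$ at the zero $u_\mu$ of $U$ between $\lambda_\mu$ and $\lambda_{\mu+1}$. This locates all the zeros $E_j$ of $B$:
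\begin{equation}
\lambda_\mu\leq E_{2\mu-1}\leq u_\mu(t)\leq E_{2\mu}\leq\lambda_{\mu+1},\qquad
\lambda_N\leq E_{2N-1}\equiv E .
\end{equation}
By continuity the same holds for $\ell_\mu=0$. We call {\it bands} the intervals $\Sigma_1=(-\infty,E_1]$ and $\Sigma_\mu=[E_{2\mu-2},E_{2\mu-1}]\ni\lambda_\mu$, inside which $\Delta<0$, and {\it gaps} the intervals between them. The bands have positive length in the SNM, and also in the NM, where $I_\mu\neq0$ almost surely.

Take the branch $\sqrt\Delta\simeq x^{-1/2}$ cut along the bands, and let $\kappa=(V+\sqrt\Delta)/U$. The equations of motion imply
\begin{equation}
\dot\kappa+\kappa^2=x-z,\qquad
\frac{d}{dt}\,(U\partial_x\kappa)=U-2\sqrt\Delta\;\partial_x\kappa .
\label{eq:riccati}
\end{equation}
For $\im x>0$, $U$ stays in a compact subset of the lower half-plane. Hence $V/U=\frac12\,d\ln U/dt$ averages to zero. Along any sequence of times for which the averages converge,
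\begin{equation}
\overline U=2\sqrt\Delta\;w'(x),\qquad w\equiv\overline\kappa=\overline{\sqrt\Delta/U}.
\label{eq:central}
\end{equation}
Inside a band $U$ is real, and it is bounded away from zero because $U(1-W)\leq\Delta<0$. Therefore $\re w=0$ there. Since $w'=\overline P/(2\sqrt B)$ has integrable singularities, we conclude that
\begin{equation}
\int_{E_{2\mu-1}}^{E_{2\mu}}\frac{\overline P(x)}{\sqrt{B(x)}}\,dx=0,\qquad\mu=1,\dots,N-1,
\qquad\qquad
\overline{s_\mu^2}=N\,\frac{\overline P(\lambda_\mu)}{\Pi'(\lambda_\mu)} .
\label{eq:exact}
\end{equation}
For a closed gap the condition is that $\overline P$ vanishes on it, as $P$ does at all times. The difference of two monic solutions has degree at most $N-2$ and a zero in each of the $N-1$ gaps, so it vanishes. The averages thus exist, even on resonant tori, and Eq.~(\ref{eq:exact}) determines them.

As $\overline P$ has one zero per gap, $w'(x)=\int\omega(d\lambda)/(x-\lambda)$ with a positive measure $\omega$ carried by the bands. The function $M=\re w$ is the potential of these charges. It is continuous, non-negative, zero on the bands and harmonic elsewhere, with $M=\re\sqrt x+{\mathcal O}(|x|^{-1/2})$ at infinity. The Poisson formula in the variable $\sqrt{x-E}$ gives
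\begin{equation}
M(x)=\re\sqrt{x-E}+h(x),\qquad
h(x)=\frac1\pi\int_{-\infty}^{E}\frac{M(\lambda)\,d\lambda}{\sqrt{E-\lambda}}\;\re\frac{\sqrt{x-E}}{x-\lambda}\geq0 .
\label{eq:poisson}
\end{equation}
The first of Eqs.~(\ref{eq:riccati}), expanded at large $x$, shows that the coefficient of $(x-E)^{-3/2}$ in $w$ is $-\overline{(z-E)^2}/8$. Comparing with Eq.~(\ref{eq:poisson}),
\begin{equation}
\overline{(z-E)^2}=\frac8\pi\int_{-\infty}^E M(\lambda)\sqrt{E-\lambda}\;d\lambda\leq C\eps^{5/8},
\label{eq:zvar}
\end{equation}
where the bound is proved in App.~C. The average of $\dot b_\mu$ vanishes and $a_\mu\leq N$, so the momenta follow from the coordinates:
\begin{equation}
\Big|\,\overline{p_\mu^2}-(E-\lambda_\mu)\,\overline{s_\mu^2}\,\Big|\leq C\Big(\eps^{5/8}N\,\overline{s_\mu^2}\Big)^{1/2}.
\label{eq:p}
\end{equation}

The bulk is now easily recovered. Let $z_\theta=\theta+1/\theta$ for $\theta>1$ and $z_\theta=2$ otherwise, and let $U_\theta=(1-\theta g)/(x-z_\theta)$ be the equilibrium value of $U$ at temperature $\theta$. Appendix~B shows that $\Delta\to U_{\theta_0}(1-\theta g)$ and $E\to z_\theta$. Appendix~C shows that $h\to0$. Equations~(\ref{eq:central}) and~(\ref{eq:zvar}) then give, in all four Sectors,
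\begin{equation}
\overline U\to\sqrt{U_{\theta_0}U_\theta},\qquad 1-\overline W\to(x-z_\theta)\sqrt{U_{\theta_0}U_\theta}.
\label{eq:bulk}
\end{equation}
The second relation is the harmonic form $p^2(\lambda)=(z_\theta-\lambda)s^2(\lambda)$. The limits satisfy $\Delta=\overline U(1-\overline W)$, and the discontinuity of this identity across $(-2,2)$ is the GGE equation for the mode temperatures of~\cite{BCLN20}, solved in~\cite{BCLN22}. We need Eq.~(\ref{eq:bulk}) only as the outer solution. In Sectors II and IV it behaves as $A/\sqrt{x-2}$ near the edge, that is,
\begin{equation}
s^2(\lambda)\simeq\frac{A}{2-\lambda},\qquad
A^2_{\rm II}=\frac{\theta_0(1-\theta)}{\theta_0-1},\qquad
A^2_{\rm IV}=\frac{\theta(1-\theta_0)}{\theta-1}.
\label{eq:A}
\end{equation}

This divergence is cut off on a scale that is larger than the level spacing $N^{-2/3}$. The mechanism is the following. In these two Sectors the bands close to the edge have length $N^{-1+o(1)}$, about $N^{-1/3}$ times their spacing. For $M$ to vanish on such a band, its charge times $\ln N^{1/3}$ must equal the value of $M$ nearby. The bands therefore screen only partially within a distance $\eps$ of the edge. Set $x\simeq2+\eps y$ and $\zeta=\sqrt y$. Appendix~D proves that $M$, suitably normalized, tends to a function $\Psi$ which is harmonic for $\im y\neq0$ and obeys
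\begin{equation}
\frac{\partial\Psi}{\partial\,\re\zeta}=\tau^2\,\Psi\qquad\mbox{at}\quad\zeta=i\tau .
\label{eq:robin}
\end{equation}
In Sector II, $\Psi$ is also harmonic across $y>0$ and grows as $\re\zeta$. In Sector IV, $y>0$ is covered by the last band, so $\Psi$ vanishes there and grows as $|\im y|$. Equation~(\ref{eq:robin}) is of the type met in the homogenization of perforated domains~\cite{CM} and in the dispersion relation of soliton gases~\cite{El}. The operator behind it, $\sqrt{-\partial_\tau^2}+\tau^2$, is known to be solved by Airy functions~\cite{LM}. Indeed,
\begin{equation}
F(\zeta)=\int_0^\infty dq\;\Ai(q)\,e^{-q\zeta}
\qquad\mbox{obeys}\qquad F'+\zeta^2F=\Ai(0)\,\zeta+\Ai'(0).
\label{eq:F}
\end{equation}
The real and imaginary parts of this identity at $\zeta=i\tau$ show that, for $\im y\geq0$, the two problems are solved by
\begin{equation}
\Psi_{\rm II}=\re\Big[\zeta+\frac{F(\zeta)}{|\Ai'(0)|}\Big],\qquad
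\Psi_{\rm IV}=\im\Big[\zeta^2-\frac{2F(\zeta)}{\Ai(0)}\Big].
\label{eq:Psi}
\end{equation}
Taking residues in Eq.~(\ref{eq:central}) leads to our main result.

\medskip
\noindent{\bf Theorem.} {\it Consider the NM or the SNM in Sector II or IV. Count the modes from the edge, $\mu=N+1-k$, and set $\tau_k=(9\pi k/\ln N)^{1/3}$. As $N\to\infty$,
\begin{equation}
\eps\,\overline{s_\mu^2}=A\,f(\tau_k)+o(1),\qquad
\eps\,\overline{p_\mu^2}=(z_\theta-2)\,A\,f(\tau_k)+o(1),
\label{eq:profile}
\end{equation}
uniformly for $k$ up to any fixed multiple of $\ln N$, with $k\geq2$ in Sector IV. The profiles are
\begin{equation}
f_{\rm II}(\tau)=\frac{1}{|\Ai'(0)|}\int_0^\infty dq\,\Ai(q)\cos q\tau,\qquad
f_{\rm IV}(\tau)=\frac{1}{\Ai(0)\,\tau}\int_0^\infty dq\,\Ai(q)\sin q\tau .
\end{equation}
For the last mode, with relative errors that tend to zero,
\begin{align}
\mbox{Sector II:}\qquad&\overline{s_N^2}\simeq A_{\rm II}\,\Gamma(1/3)\Big(\frac{2N}{\ln N}\Big)^{2/3},
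\label{eq:II}\\
\mbox{Sector IV:}\qquad&\overline{s_N^2}\simeq A_{\rm IV}\,\frac{\Gamma(2/3)}{\Gamma(1/3)}\Big(\frac{N^2\ln N}{2}\Big)^{1/3},
\qquad\overline{p_N^2}\simeq\frac{(\theta-1)^2}{\theta}\;\overline{s_N^2}.
\label{eq:IV}
\end{align}}

Both profiles decay as $\tau^{-2}$, and $2-\lambda\simeq\eps\tau^2$, so they match Eq.~(\ref{eq:A}) on leaving the layer. Inside it, the time average differs from the large $N$ GGE expression by the factor $\tau^2f(\tau)$, which vanishes at the edge.

In Sector II no single mode stands out. The first $o(\ln N)$ modes all have the weight~(\ref{eq:II}). In the NM the amplitudes $s_\mu^2(0)$ and the integrals $I_\mu$ fluctuate by relative amounts of order one, yet the time averages do not. The reason is that they depend on the random band lengths only through logarithms. The local slope of~(\ref{eq:II}) in a double logarithmic plot is $\frac23(1-1/\ln N)$, which lies between $0.52$ and $0.57$ for $100\leq N\leq1024$. This may explain the exponent $1/2$ seen in~\cite{BCLN20}, although such sizes are far from the asymptotic regime.

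In Sector III the condensate survives, with $\overline{s_N^2}/N\to q=\sqrt{(1-\theta_0)(1-\theta)}$. The upper bound holds because $q$ is the residue of~(\ref{eq:bulk}) at $x=2$. For the lower bound, take $x=E+d$ with $d=N^{-5/6}$. By App.~B, $M$ vanishes on $[E-d,E]$ and $d\,\Delta(x)\to q^2$. Differentiating Eq.~(\ref{eq:poisson}) then gives $w'(x)\geq1/(2\sqrt d)$, so that $d\,\overline U(x)\geq q-o(1)$. On the other hand, $d\,\overline U(x)\leq\overline{s_N^2}/N+d/(\lambda_N-\lambda_{N-1})$, and the last term tends to zero.

In Sector IV the initial condensate, of weight $N(1-\theta_0)$, melts. What is left of it is sub-extensive but still visible, since $\overline{s_N^2}/\overline{s_{N-1}^2}\simeq\frac16\ln N$. The strict and soft models were considered inequivalent in this Sector in~\cite{BCLN20}. Their infinite-time averages of $s_\mu^2$ and $p_\mu^2$ nevertheless agree to leading order, in the bulk and throughout the edge layer.

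We have shown that quasi-condensation in the Neumann Model is a collective effect of ${\mathcal O}(\ln N)$ modes, and that one function, the Laplace transform of $\Ai$, describes both phases. The scope of the result should be kept in mind. It concerns $t\to\infty$ at fixed $N$, and we have not determined the time needed to reach these averages. The comparison is with the large $N$ GGE expressions, not with a GGE tuned at finite $N$. The transition lines and the individual edge modes of Sector I are not covered. Finally, the layer holds $\tau^3\ln N/9\pi$ modes up to depth $\tau$, so the approach to the limit should be very slow. At moderate sizes it is the exact Eq.~(\ref{eq:exact}) that should be compared with simulations.

\section*{Appendix A: The spring constants}

Let ${\mathcal N}(I)$ be the number of $\lambda_\mu$ in an interval $I$, and $n(I)=N\int_I\rho$. Let $r_\mu=\lambda_{\mu+1}-\lambda_\mu$, and call ${\mathcal W}=[2-L\eps,\infty)$ the edge window. We require, for some $K$ independent of $N$:
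\begin{itemize}
\item[(S1)] $|\lambda_1+2|$ and $|\lambda_N-2|$ are at most $KN^{-2/3}$. Moreover $|{\mathcal N}(I)-n(I)|\leq K(\sqrt{\Lambda n(I)}+\Lambda)$, with $\Lambda=L$ for all $I$ and $\Lambda=L^{1/4}$ for $I\subset{\mathcal W}$.
\item[(S2)] $r_\mu\geq N^{-K}$ for all $\mu$, and $r_\mu\geq N^{-2/3}e^{-\sqrt L}$ if $\lambda_{\mu+1}\in{\mathcal W}$.
\item[(S3)] $\sum_{\lambda_{\mu+1}\geq2-R}r_\mu^2\leq K\eps^2L^{-1}(R/\eps)^{3/4}$ for all $R\geq\eps$.
\end{itemize}
The quantiles satisfy these conditions by inspection. We show that the two random ensembles satisfy them, for large $N$, with a probability that is arbitrarily close to one when $K$ is large.

For the GOE we use the following known facts. (i) $N^{2/3}(\lambda_N-2)$ is tight, and likewise at the lower edge~\cite{AGZ}. (ii) Superpose independent GOE spectra of sizes $N$ and $N+1$, both with weight $e^{-N\lambda^2/4}$. The points of even rank form a spectrum of the unitary ensemble (GUE) of size $N$, with weight $e^{-N\lambda^2/2}$~\cite{FR}. (iii) The GUE count ${\mathcal N}_U(I)$ is a sum of independent Bernoulli variables~\cite{AGZ}, with mean $n(I)+{\mathcal O}(1)$ uniformly in $I$~\cite{GT}.

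By (ii), the two independent GOE counts add up to $2{\mathcal N}_U$ within one unit. By Cauchy interlacing, they can also be coupled so as to differ by at most one. Hence $({\mathbb E}\,e^{t{\mathcal N}})^2\leq e^{2|t|}\,{\mathbb E}\,e^{2t{\mathcal N}_U}$, and (iii) gives
\begin{equation}
{\mathbb E}\,e^{t{\mathcal N}(I)}\leq C\exp\big[n(I)(e^{2t}-1)/2\big],\qquad|t|\leq1 .
\label{eq:chernoff}
\end{equation}
This bound and the analogue of (i) are elementary for independent samples. Chernoff's inequality and a union bound over intervals with endpoints at quantiles give (S1). There are ${\mathcal O}(N^2)$ such intervals in all, and ${\mathcal O}(L^5)$ in ${\mathcal W}$.

By Eq.~(\ref{eq:chernoff}), $I$ is empty with probability at most $Ce^{-cn(I)}$. On the event that the first part of (S1) holds, the spacing that covers a point $\lambda$ then has root mean square length at most $CN^{-1}(|4-\lambda^2|+N^{-2/3})^{-1/2}$. Integrating over $\lambda$, the sum in (S3) has mean at most $C\sqrt R/N=6C\eps^2L^{-1}(R/\eps)^{1/2}$. Markov's inequality, summed over dyadic $R$, gives (S3).

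For independent samples (S2) is a union bound over pairs. For the GOE, let $p_k(I)$ be the probability that the $k$th and $(k+1)$th largest eigenvalues lie in $I$. By interlacing, the $(k+1)$th largest eigenvalue at size $N+1$ lies in $I$ with probability at least $p_k(I)$. If both events occur for independent matrices, the points of ranks $2k$ and $2k+2$ of the superposition lie in $I$. Thus
\begin{equation}
p_k(I)^2\leq{\mathbb P}\big({\mathcal N}_U(I)\geq2\big)\leq|I|^4\,\sup_I|\phi|^2\,\sup_I|\phi'|^2 .
\end{equation}
Here $\phi$ is the vector of the first $N$ orthonormal Hermite functions, and we bounded the GUE pair density by $|\phi(x)|^2|\phi(x)-\phi(x')|^2$. The uniform Airy asymptotics of Hermite functions and their derivatives~\cite{Olver} give $|\phi|^2\leq L^CN^{2/3}$ and $|\phi'|^2\leq L^CN^2$ for $\lambda\geq2-2L\eps$. Cover the part of this region below $2+KN^{-2/3}$ with overlapping intervals of length $2r$, and sum over $k\leq L^3$. A spacing smaller than $r$ then has probability at most $L^CN^{2/3}r$, which gives the second part of (S2). The first part follows in the same way, since $|\phi|$ and $|\phi'|$ are everywhere bounded by a power of $N$.

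\section*{Appendix B: The bands}

We fix a spectrum obeying (S1)--(S3). We define $z_0$ by Eq.~(\ref{eq:ic}), except for the NM with $\theta_0<1$, where we set $z_0=\lambda_N$. Consider the relation
\begin{equation}
(x-z_0)\,\Delta(x)=(1-\theta_0)(1-\theta)+o(1).
\label{eq:edgeDelta}
\end{equation}
The following properties hold with probability tending to one.
\begin{itemize}
\item[(P1)] $\Delta\to U_{\theta_0}(1-\theta g)$ locally uniformly off $[-2,2]$, and $E\to z_\theta$.
\item[(P2)] All bands are longer than $N^{-C}$.
\item[(P3)] In Sectors II and IV, $\Sigma_\mu$ has length $N^{-1+o(1)}$ if $\lambda_\mu\in{\mathcal W}$, except for $\mu=N$ in IV. Equation~(\ref{eq:edgeDelta}) holds on the circles $|x-\lambda_\mu|=N^{-5/6}$ around these modes, and at $x=2+\eps y$, locally uniformly in non-real $y$.
\item[(P4)] In Sectors III and IV, Eq.~(\ref{eq:edgeDelta}) holds for $N^{-5/6}\leq|x-\lambda_N|\leq N^{-3/4}$. In IV the left end of $\Sigma_N$ is $\lambda_N-{\mathcal O}(1/N)$. In III, $E=\lambda_N+{\mathcal O}(1/N)$ and $\lambda_N-N^{-3/4}\in\Sigma_N$.
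\end{itemize}

Write $\delta=N^{-1/3+o(1)}$. For $\lambda_\mu\in{\mathcal W}$, $|x-\lambda_\mu|\leq2N^{-3/4}$ and $X=1/[N(x-\lambda_\mu)]$, we have
\begin{equation}
g_N(x)=X+1+{\mathcal O}(\delta),\qquad N^{-2}\sum_{\nu\neq\mu}|x-\lambda_\nu|^{-2}={\mathcal O}(\delta^2).
\label{eq:gN}
\end{equation}
Indeed, there are $N^{o(1)}$ other eigenvalues within $2L\eps$ of the edge, and by (S2) they are at distance at least $N^{-2/3-o(1)}$ from $x$. The remaining ones are summed by parts with (S1), and $g(2)=1$. The same estimates hold at $x=2+\eps y$, with no mode singled out. In particular $z_0\to z_{\theta_0}$, and $z_0-\lambda_N={\mathcal O}(1/N)$ if $\theta_0<1$.

In the SNM, Eq.~(\ref{eq:ic}) gives exactly
\begin{equation}
(x-z_0)\,\Delta=(1-\theta_0g_N)(1-\theta g_N).
\end{equation}
Near $\lambda_\mu$ the two factors vanish at $X=1/\theta_0-1+{\mathcal O}(\delta)$ and $X=1/\theta-1+{\mathcal O}(\delta)$. These values have opposite signs in Sectors II and IV. The first zero is $z_0$, and it cancels, when $\mu=N$ and $\theta_0<1$. This gives (P3) and (P4), while (P1) follows from $g_N\to g$. The double pole of $\Delta$ at $\lambda_\mu$ has coefficient $-\ell_\mu^2/N^2\leq-c/N^2$, and the other coefficients are bounded by powers of $N$. This gives (P2).

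In the NM we first reduce the initial measure to independent standard Gaussians $\xi_\mu$, $\eta_\mu$. The combination $V^2-UW$ is unchanged when a multiple of $s$ is added to $p$. We may therefore compute $\Delta$ with $p_\mu=\sqrt\theta\,\eta_\mu$. Let $\sigma_\mu^2=\theta_0/(z_0-\lambda_\mu)$.

If $\theta_0>1$, compare the Gibbs measure with the law of the vector $(\sigma_\mu\xi_\mu)$ rescaled to the sphere. The relative density is proportional to $Q^{N/2}e^{-Q/2}$, with $Q=\sum_\mu s_\mu^2/\sigma_\mu^2$. This is maximal at $Q=N$. Under the second law $Q-N$ is typically of order $\sqrt N$, where the density is within a constant factor of its maximum. The normalized density is therefore bounded, and it suffices to prove (P1)--(P4) under the second law. The rescaling multiplies $\theta_0$ by $1+{\mathcal O}(\delta)$ in what follows, and we omit it.

If $\theta_0<1$, eliminate $s_N$ with the constraint. The other coordinates are distributed as $\sigma_\mu\xi_\mu$, reweighted by $(1-Y)^{-1/2}$ on $Y<1$, where $Y=N^{-1}\sum_{\mu<N}\sigma_\mu^2\xi_\mu^2$. By Eq.~(\ref{eq:gN}), $Y\to\theta_0$. As $\sigma_\mu^2\leq N^{2/3+o(1)}$, the event $Y>(1+\theta_0)/2$ has probability at most $e^{-N^{1/4}}$. The density of $Y$ is at most $CN$, so this event stays negligible after reweighting. The weight is thus asymptotically constant in $L^1$ and can be dropped.

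In both cases, with the convention $\xi_N=0$ if $\theta_0<1$,
\begin{equation}
(x-z_0)U=1-\frac{\theta_0}N\sum_\nu\frac{\xi_\nu^2}{x-\lambda_\nu},\qquad
W=\frac\theta N\sum_\nu\frac{\eta_\nu^2}{x-\lambda_\nu}.
\end{equation}
The law of large numbers gives the limits of $U$ and $W$ off $[-2,2]$, and $V\to0$ there. The limit of $\Delta$ has no zero outside $[-2,2]$, except for a simple one at $z_\theta$ when $\theta>1$. Hurwitz's theorem completes (P1).

For (P2), note that $I_\mu=s_\mu^2+|\eta|^2Q_\mu$, where $Q_\mu$ depends only on $s$ and $\eta/|\eta|$. The density of $\ln|\eta|^2$ is at most $C\sqrt N$, so $|I_\mu|\leq N^{-2}s_\mu^2$ has probability ${\mathcal O}(N^{-3/2})$. The event $s_\mu^2\leq N^{-3}$ obeys the same bound. Hence all $|I_\mu|$ lie between $N^{-5}$ and $N^C$, and (S2) gives (P2).

For (P3), let a subscript $\mu$ on $U,V,W$ mean that the $\mu$th term is omitted. Exactly,
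\begin{equation}
\Delta=X\big[s_\mu^2(1-W_\mu)-p_\mu^2U_\mu+2s_\mu p_\mu V_\mu\big]+V_\mu^2+U_\mu(1-W_\mu).
\end{equation}
Equation~(\ref{eq:gN}) bounds the means and variances of these sums. On the disc $|x-\lambda_\mu|\leq N^{-5/6}$ it gives
\begin{equation}
(x-z_0)U_\mu=1-\theta_0+{\mathcal O}(\delta),\qquad W_\mu=\theta+{\mathcal O}(\delta),\qquad
|x-z_0||V_\mu|^2={\mathcal O}(\delta).
\end{equation}
For the last bound, when $\theta_0<1$, we used $s_N^2\leq N$, $s_\nu^2\leq N^{2/3+o(1)}$ for $\nu<N$, and $|x-z_0|\leq N^{-2/3+o(1)}$. Cauchy's formula on a larger circle makes the bounds uniform in $x$, and there are only $N^{o(1)}$ modes in ${\mathcal W}$. Since $(x-z_0)s_\mu^2=-\theta_0\xi_\mu^2\,[1+{\mathcal O}(N^{-1/6+o(1)})]$ on the disc,
\begin{equation}
(x-z_0)\Delta=(1-\theta_0)(1-\theta)-X\big[\theta_0(1-\theta)\xi_\mu^2+\theta(1-\theta_0)\eta_\mu^2\big]
+(1+|X|)\,{\mathcal O}(N^{-1/6+o(1)}).
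\end{equation}
The bracket is smaller than $t$ in modulus with probability at most $C\sqrt t$. Its modulus therefore lies between $e^{-\sqrt L}$ and $L$ for all modes in ${\mathcal W}$. Moreover $(1-\theta_0)(1-\theta)/(x-z_0)>0$ for real $x$ in the disc. It follows that the band ends at $|X|=N^{o(1)}$, and that Eq.~(\ref{eq:edgeDelta}) holds on the circle. The same estimates apply at $x=2+\eps y$.

For (P4), these variance bounds give Eq.~(\ref{eq:edgeDelta}) on the circle $|x-\lambda_N|=N^{-3/4}$. The function $(x-\lambda_N)\Delta$ is analytic inside, so the relation holds in the whole disc. The sign of $(1-\theta_0)(1-\theta)$ then shows that $\Sigma_N$ covers the radius to the left of $\lambda_N$ in Sector III and the one to the right in Sector IV, with one end at $\lambda_N$.

\section*{Appendix C: Bounds on the potential}

The rest of the proof is deterministic and uses only (S1)--(S3) and (P1)--(P4). The classical tools of potential theory invoked below can be found in~\cite{Ransford}.

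The maximum principle gives $\re\sqrt{x-E}\leq M\leq\re\sqrt{x-E_1}$. As $\omega\geq0$, $M$ increases with $|\im x|$. Together with Harnack's inequality, this shows that $M\leq CM(2+iR)$ on any disc of radius ${\mathcal O}(R)$ centred at $2$. Since $M$ vanishes on the support of its Laplacian, an integration by parts with a cut-off bounds $\int|\nabla M|^2$ over such a disc by $CM(2+iR)^2$.

Consider the quarter disc $\{\lambda_\mu+re^{i\varphi}:\,r\leq r_\mu,\ 0\leq\varphi\leq\pi/2\}$. Let ${\mathcal E}_\mu$ be the integral of $|\nabla M|^2$ over it, and $\langle M\rangle_r$ the angular mean at radius $r$. By (P2) and Beurling's square-root estimate, $\langle M\rangle_{r_0}\leq N^{-10}$ for $r_0=N^{-C}$ with $C$ large. The Cauchy--Schwarz inequality along the radii gives
\begin{equation}
\langle M\rangle_{r_\mu}\leq N^{-10}+C\sqrt{{\mathcal E}_\mu\ln(r_\mu/r_0)}\leq N^{-10}+C\sqrt{L\,{\mathcal E}_\mu}.
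\end{equation}
Monotonicity and Harnack's inequality give $M\leq C\langle M\rangle_{r_\mu}$ on $[\lambda_\mu,\lambda_{\mu+1}]$. The quarter discs do not overlap, and by (S3) those with $\lambda_{\mu+1}\geq2-R$ lie within ${\mathcal O}(R)$ of the edge. Summing over them, for $\eps\leq R\leq5$,
\begin{equation}
\int_{2-R}^EM\,d\lambda\leq C\Big(L\sum r_\mu^2\Big)^{1/2}M(2+iR)+CN^{-10}\leq CR\,(\eps/R)^{5/8}M(2+iR).
\label{eq:L1}
\end{equation}
The additive term was absorbed using $M(2+iR)\geq cR$. The choice $R=5$ gives $\int M\,d\lambda\leq C\eps^{5/8}$. This proves the bound in Eq.~(\ref{eq:zvar}) and, $M$ being bounded on the gaps, that $h\to0$.

We now restrict to Sectors II and IV, with $\alpha=1/2$ and $\alpha=1$ respectively. Let $x_0$ be the left end of $\Sigma_N$. As $|x_0-2|=o(\eps)$, we may centre Eq.~(\ref{eq:L1}) at $x_0$. The distance $E-x_0$ is $o(\eps)$ in II and of order one in IV, and $M=0$ on $[x_0,E]$. For $\eps\leq R\leq5$, Eq.~(\ref{eq:poisson}) then gives
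\begin{equation}
\re\sqrt{x_0+iR-E}\leq CR^\alpha,\qquad
h(x_0+iR)\leq CR^\alpha\int_0^5du\;\frac{M(x_0-u)\,u^{\alpha-1}}{(R+u)^{2\alpha}} .
\label{eq:kernel}
\end{equation}
Let $\Phi$ be the supremum of $M(x_0+iR)/R^\alpha$ over $D^2\eps\leq R\leq5$, with $D$ a large constant. Divide Eq.~(\ref{eq:kernel}) by $R^\alpha$. In the range $u\leq D\eps$ we use $M\leq CM(x_0+iR)$, and this range contributes at most $CD^{-\alpha}\Phi$. By Eq.~(\ref{eq:L1}), each dyadic shell $u\sim R'\geq D\eps$ contributes at most $C(\eps/R')^{5/8}\Phi$. Thus $\Phi\leq C+C(D^{-\alpha}+D^{-5/8})\Phi$, and $\Phi\leq C$ once $D$ is large enough. We insert this back into Eqs.~(\ref{eq:L1}) and~(\ref{eq:kernel}), and sum over the shells again using $2\alpha>5/8$. The result is
\begin{equation}
M(x)\leq C(\eps+|x-x_0|)^\alpha,\qquad h(x_0+iR)\leq CR^\alpha(\eps/R)^{5/8},
\label{eq:apriori}
\end{equation}
for $|x-x_0|\leq1$ and $\eps\leq R\leq1$.

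\section*{Appendix D: The boundary layer}

Set $x=x_0+\eps y$ and $M_N(y)=M(x)/M_*$. Here $M_*=\sqrt\eps$ in Sector II, and $M_*=\eps/2\Omega$ with $\Omega^2=z_\theta-2$ in Sector IV. Then $\re\sqrt{x-E}/M_*$ tends to $M_0=\re\sqrt y$ and $M_0=|\im y|$, respectively. By Eq.~(\ref{eq:apriori}), the subharmonic functions $M_N$ are locally bounded. Along a subsequence they converge to some $M_\infty$, locally uniformly off the real axis, and
\begin{equation}
M_\infty\geq M_0,\qquad(M_\infty-M_0)(iR)\leq CR^{\alpha-5/8}\quad(R\geq1).
\label{eq:growth}
\end{equation}
We first find the equation obeyed by $M_\infty$, then show that $M_\infty=\Psi$, and finally take residues.

Label the narrow bands by $k=N+1-\mu$, with $k\geq2$ in IV. Let $y_k$ be the rescaled position of $\lambda_\mu$, and $\omega_k=\omega(\Sigma_\mu)/M_*$. By (P3) and (S2), the bands have rescaled length $N^{-1/3+o(1)}$ and are at least $e^{-2\sqrt L}$ apart. In IV they are also that far from $y=0$. Since $N\eps^{3/2}=L/6$, (S1) gives, on bounded sets,
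\begin{equation}
\frac3L\sum_k\delta_{y_k}\to\frac{\sqrt{-y}}{2\pi}\,dy\quad(y<0),\qquad
\#\{j:|y_j-y_k|<r\}\leq C(Lr+L^{1/4}).
\label{eq:count}
\end{equation}
In particular $y_k+\tau_k^2\to0$ uniformly.

Take a disc $|y|<\varrho$, with $\varrho$ adjusted by $o(1)$ so that the circle passes midway between two bands. In Sector IV slit it along $[0,\varrho)$, where $M_N=0$. Let $G$ be the Green function of this domain, with singularity $-\ln|y-y'|$. The Riesz decomposition reads
\begin{equation}
M_N(y)=H_N(y)-\int G(y,y')\,\frac{\omega(dy')}{M_*},
\label{eq:riesz}
\end{equation}
where $H_N$ is harmonic, uniformly bounded, and zero on the slit. Let $\chi(y)=1$ in II and $\chi(y)=\sqrt{-y}$ in IV. The functions $H_N/\chi$ are bounded and equicontinuous on $[-\varrho/2,0]$. In IV this follows by odd reflection in the variable $\sqrt y$.

The kernel ${\mathcal K}(y,y')=G(y,y')\chi(y')/\chi(y)$ is continuous off the diagonal, and
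\begin{equation}
0\leq{\mathcal K}(y,y')\leq C\big(1+\ln^+|y-y'|^{-1}\big).
\end{equation}
This is clear in II. In IV it follows from the explicit form
$G=\ln\big|(\tau+\tau')(\varrho-\tau\tau')/[(\tau-\tau')(\varrho+\tau\tau')]\big|$ at $y=-\tau^2$, $y'=-\tau'^2$.

Now average Eq.~(\ref{eq:riesz}) over the equilibrium measure of the $k$th band, for $|y_k|\leq\varrho/2$. The left-hand side vanishes. The band itself contributes $\omega_k$ times $\ln(4/\mbox{length})+{\mathcal O}(\sqrt L)=\frac L3[1+o(1)]$. By Harnack's inequality, the other bands act as point charges up to factors $1+o(1)$. In terms of $\varphi_k=L\omega_k/[3\chi(y_k)]$, and up to such factors in each term,
\begin{equation}
\varphi_k+\frac3L\sum_{j\neq k}{\mathcal K}(y_k,y_j)\,\varphi_j=\frac{H_N(y_k)}{\chi(y_k)} .
\label{eq:discrete}
\end{equation}
All terms are non-negative and $\varrho$ is arbitrary, so $\varphi_k\leq C$ on bounded sets. The separation of the bands and Eq.~(\ref{eq:count}) then show that the terms with $|y_j-y_k|<r$ add up to at most $Cr\ln(1/r)+{\mathcal O}(L^{-1/4})$, for small $r$.

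Pass to a further subsequence along which $(3/L)\sum_j\varphi_j\delta_{y_j}$ converges. Its limit has a bounded density. The sum in Eq.~(\ref{eq:discrete}) then converges, uniformly in $k$, to a continuous function of $y_k$. Hence $\varphi_k-\varphi(y_k)\to0$ uniformly, for a continuous $\varphi$. The limit of Eq.~(\ref{eq:riesz}) shows that $M_\infty$ is continuous, with $M_\infty=\chi\varphi$ on the negative axis. By Eq.~(\ref{eq:count}), the limiting charge density there is $M_\infty\sqrt{-y}/2\pi$. Therefore
\begin{equation}
\nabla^2M_\infty=\sqrt{-y}\;M_\infty\,\delta(\im y)\qquad\mbox{for}\quad\re y<0 .
\label{eq:pde}
\end{equation}
As $M_\infty$ is even in $\im y$, this is Eq.~(\ref{eq:robin}). On the positive axis, $M_\infty$ is harmonic in II and vanishes in IV.

The function $\Psi$ of Eq.~(\ref{eq:Psi}), extended evenly, has the same properties. Put $\psi=M_\infty-\Psi$. The coefficient in Eq.~(\ref{eq:pde}) is non-negative, so $|\psi|$ is subharmonic in the whole plane. The area average of a positive harmonic function over the upper half-disc of radius $2R$ is at most $C$ times its value at $iR$. Equation~(\ref{eq:growth}), the bound $|F(\zeta)|\leq C/(1+|\zeta|)$ and the sub-mean inequality then give $|\psi(y)|\leq C|y|^{\alpha-5/8}$ at large $|y|$. In II, $|\psi|$ tends to zero at infinity, so it vanishes. In IV, it vanishes on a half-line and grows at most as $|y|^{3/8}$. Since $3/8<1/2$, it vanishes by the Phragm\'en--Lindel\"of theorem. Thus $M_\infty=\Psi$ for every subsequence, and the whole sequence converges. We read off $\varphi(-\tau^2)=f_{\rm II}(\tau)$ in II and $\varphi(-\tau^2)=2f_{\rm IV}(\tau)$ in IV.

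We now integrate Eq.~(\ref{eq:central}) along the circle $|x-\lambda_\mu|=N^{-5/6}$, whose rescaled radius is $N^{-1/6+o(1)}$. On it, the band $\Sigma_\mu$ contributes $[1+o(1)]\,\omega(\Sigma_\mu)/(x-\lambda_\mu)$ to $w'$. The rest of $w'$ is analytic in a disc of rescaled radius $N^{-o(1)}$. It is at most $N^{o(1)}$ there in rescaled units, because $M_N$ is bounded, and so it is negligible. By (P3), $|\Delta|^{1/2}\simeq A$ on the circle in II, and $|\Delta|^{1/2}\simeq A\Omega/\sqrt{-\eps y_k}$ in IV. Hence
\begin{equation}
\eps\,\overline{s_\mu^2}=2N\eps\,|\Delta|^{1/2}M_*\,\frac3L\,\chi(y_k)\,[\varphi(y_k)+o(1)]=A\,f(\tau_k)+o(1).
\end{equation}
With Eq.~(\ref{eq:p}) this proves Eq.~(\ref{eq:profile}). The value $f_{\rm II}(0)=1/(3|\Ai'(0)|)=3^{-2/3}\Gamma(1/3)$ gives Eq.~(\ref{eq:II}).

It remains to treat the last mode in Sector IV. For $\im y>0$ we have $\eps\Delta\to-A^2\Omega^2/y$ and $w'\to-(i/2\Omega)\,[1-F'(\zeta)/(\zeta\Ai(0))]$. Equations~(\ref{eq:central}) and~(\ref{eq:F}) give
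\begin{equation}
\sqrt\eps\;\overline U(x_0+\eps y)\to\frac{A}{\Ai(0)}\Big[F(\sqrt y)+\frac{|\Ai'(0)|}{y}\Big],
\end{equation}
the overall sign being fixed by $\im\overline U<0$. The left-hand side is the Stieltjes transform of the positive measure with weights $\overline{s_\mu^2}/(N\sqrt\eps)$ at the rescaled $\lambda_\mu$. These measures therefore converge vaguely. As $F$ is bounded, the limit has an atom of mass $A|\Ai'(0)|/\Ai(0)$ at $y=0$. By Eqs.~(\ref{eq:profile}) and~(\ref{eq:count}), the modes with $k\geq2$ and $|y_k|<r$ carry at most $Cr+o(1)$. The atom is thus carried by the last mode alone, and
\begin{equation}
\overline{s_N^2}\simeq A\,N\sqrt\eps\;\frac{|\Ai'(0)|}{\Ai(0)}=A\,N\sqrt\eps\;\frac{3^{1/3}\,\Gamma(2/3)}{\Gamma(1/3)} .
\end{equation}
In Eq.~(\ref{eq:p}) the relative error is ${\mathcal O}(\eps^{1/16})$, and $E-\lambda_N\to(\theta-1)^2/\theta$. This proves Eq.~(\ref{eq:IV}) and completes the proof of the Theorem.

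\begin{thebibliography}{99}

\bibitem{Rigol07} M. Rigol, V. Dunjko, V. Yurovsky and M. Olshanii, Phys. Rev. Lett. {\bf 98}, 050405 (2007).

\bibitem{Neumann} C. Neumann, J. Reine Angew. Math. {\bf 56}, 46 (1859).

\bibitem{CLNPT} L. F. Cugliandolo, G. S. Lozano, N. Nessi, M. Picco and A. Tartaglia, J. Stat. Mech. (2018) 063206.

\bibitem{BCLN20} D. Barbier, L. F. Cugliandolo, G. S. Lozano and N. Nessi, arXiv:2007.14364 (2020).

\bibitem{BCLN22} D. Barbier, L. F. Cugliandolo, G. S. Lozano and N. Nessi, {\it Generalised Gibbs Ensemble for spherically constrained harmonic models}, arXiv:2204.03081 (2022).

\bibitem{GCLS26} R. Gonz\'alez-Albaladejo, L. F. Cugliandolo, G. S. Lozano and D. A. Stariolo, {\it Langevin dynamics towards Generalized Gibbs Ensembles}, arXiv:2610.37129 (2026).

\bibitem{GSD25} G. Giachetti, A. Solfanelli and N. Defenu, {\it Universality and weak-ergodicity breaking in quantum quenches}, arXiv:2511.08687 (2025).

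\bibitem{Moser} J. Moser, {\it Integrable Hamiltonian Systems and Spectral Theory} (Lezioni Fermiane, Pisa, 1981).

\bibitem{JM} R. Johnson and J. Moser, Commun. Math. Phys. {\bf 84}, 403 (1982).

\bibitem{CM} D. Cioranescu and F. Murat, {\it A strange term coming from nowhere}, in {\it Topics in the Mathematical Modelling of Composite Materials} (Birkh\"auser, 1997).

\bibitem{El} G. A. El, Phys. Lett. A {\bf 311}, 374 (2003); G. A. El and A. Tovbis, Phys. Rev. E {\bf 101}, 052207 (2020).

\bibitem{LM} P. Garbaczewski and V. Stephanovich, arXiv:0907.0102 (2009); J. L\H{o}rinczi and J. Ma{\l}ecki, arXiv:1006.3665 (2010).

\bibitem{AGZ} G. W. Anderson, A. Guionnet and O. Zeitouni, {\it An Introduction to Random Matrices} (Cambridge University Press, 2010).

\bibitem{FR} P. J. Forrester and E. M. Rains, {\it Inter-relationships between orthogonal, unitary and symplectic matrix ensembles}, arXiv:solv-int/9907008 (1999).

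\bibitem{GT} F. G\"otze and A. Tikhomirov, Cent. Eur. J. Math. {\bf 3}, 666 (2005). For the use of these facts to bound counting functions, see also S. Dallaporta, arXiv:1203.1597 (2012).

\bibitem{Olver} F. W. J. Olver, {\it Asymptotics and Special Functions} (Academic Press, 1974), Ch.~11.

\bibitem{Ransford} T. Ransford, {\it Potential Theory in the Complex Plane} (Cambridge University Press, 1995).

\end{thebibliography}

\end{document}
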